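\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Complete Symmetry Classification for Reduced Ermakov Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
\noindent The Lie point symmetries of Ermakov systems at a fixed value
of the Ermakov invariant are found with no ansatz on the generator.
In the plane, a frequency depending only on time always gives the
ten-dimensional algebra $sp(4,R)$. Any other reduced system whose
frequency is free of the radial velocity has at most three symmetries,
and those with a symmetry fall into seven local normal forms. In
$n\geq 3$ dimensions, for frequencies depending on position and time,
the corresponding sharp bounds are $n(n-1)/2+4$ and $n(n-1)/2+2$.
The results are applied to the original Ermakov pair and to the
generalized Paul trap.
\end{abstract}

\noindent {\it PACS numbers:} 02.20.Sv; 02.30.Hq; 45.20.-d\\
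{\it Keywords:} Ermakov system; Lie symmetry; group classification.

\section{Introduction}
Ermakov systems \cite{ermakov}-\cite{ray} are coupled nonlinear
oscillators which keep an exact invariant when their frequency varies.
They occur in the dynamics of Bose-Einstein condensates \cite{bec} and
in scalar field cosmology \cite{hawkins}. In conformal mechanics, the
invariant is the Hamiltonian of the angular motion \cite{hakobyan}.

The group analysis of these systems has been centered on $SL(2,R)$
\cite{leach, govinder}. Haas and Goedert \cite{hg} asked for the point
symmetries of an Ermakov system on a level surface of its invariant.
Assuming that the transformation of time does not involve the radius,
they obtained four families of symmetric systems and showed that
$SL(2,R)$ is present whenever the frequency depends only on time.
Later authors found nonlocal symmetries by eliminating time and
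studying the orbit equation \cite{toy, arunaye}, and examined the
Noether symmetries of non reduced systems in $n$ dimensions \cite{pll}.
Here we return to the problem of \cite{hg} and drop the assumption on
the generator. The branch which it excludes turns out to contain every
Ermakov system of the traditional type.

The planar Ermakov equations are
\begin{equation}
\label{erm}
\ddot r-r\dot\theta^2+\omega^2r=\frac{F(\theta)}{r^3}\,,\qquad
r\ddot\theta+2\dot r\dot\theta=\frac{G(\theta)}{r^3}\,,
\end{equation}
with invariant $I=\frac12(r^2\dot\theta)^2-\int^\theta G$. As in
\cite{hg}, $\omega$ may depend on all variables except $\dot r$.
Fixing $I$ gives the reduced Ermakov system
\begin{equation}
\label{red}
\ddot r=A(r,\theta,t)\,,\qquad r^2\dot\theta=B(\theta)\,,
\end{equation}
where $B^2=2I+2\int^\theta G$ and $A=-\omega^2r+(F+B^2)/r^3$. All
functions are smooth, and $(t,\theta,r)$ ranges over a product of open
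intervals on which $r>0$ and $B\neq0$. We call (\ref{red}) {\it
standard} if
\begin{equation}
\label{std}
A=-P(t)\,r+\frac{H(\theta)}{r^3}\,.
\end{equation}
If $\omega=\omega(t)$, this holds for all $F$, $G$ and $I$, with
$P=\omega^2$ and $H=F+B^2$.

Our purpose is to prove the following.
\begin{itemize}
\item[(a)] The point symmetry algebra of (\ref{red}) is $sp(4,R)$ if
the system is standard. Otherwise its dimension is at most three.
\item[(b)] The nonstandard systems with symmetry have seven local
normal forms. Three symmetries occur only for power laws and for one
family in which $SL(2,R)$ acts on time and angle together.
\item[(c)] In $n\geq3$ dimensions, for $\omega$ depending on position
and time, the angular part of a symmetry is a M\"obius vector field
and a homothety of the Jacobi metric. There are at most $n(n-1)/2+4$
symmetries for standard systems and $n(n-1)/2+2$ for the others. Both
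numbers are attained.
\end{itemize}

The closest general theory is that of contact symmetries of scalar
third-order equations, to which the planar problem is related in
Section 2. Such an equation has either ten contact symmetries or at
most five \cite{wafo, godlinski}, and the Kummer-Schwarz equation is
known to have ten \cite{abraham, abuloha}. Once the relation is
noticed, the first sentence of (a) can also be deduced from this last
fact. The bound three and the list (b) need a separate analysis of the
class (\ref{red}), and (c) lies outside that theory.

The paper is arranged as follows. Section 2 derives the general form
of the generator. Section 3 solves the remaining conditions and gives
the classification. Section 4 identifies the algebra of the standard
systems and counts its single-valued elements. Sections 5 and 6 treat
the original Ermakov pair and the generalized Paul trap. Section 7
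deals with higher dimensions, and Section 8 concludes.

\section{Lie Symmetries}
We replace $\theta$ by $\varphi=\int d\theta/B(\theta)$, so that
(\ref{red}) becomes
\begin{equation}
\label{sys}
\ddot r=A(r,\varphi,t)\,,\qquad \dot\varphi=r^{-2}\,.
\end{equation}
A prime will mean $d/d\varphi$, and subscripts $t,\varphi,r$ on
functions will mean partial derivatives. Elimination of $r$ gives
$\{\varphi,t\}=-2A/r$, where $r=\dot\varphi^{-1/2}$ and
$\{\varphi,t\}=\dddot\varphi/\dot\varphi-\frac32(\ddot\varphi/\dot\varphi)^2$
is the Schwarzian derivative. Point symmetries of (\ref{sys}) are
therefore contact symmetries of this third-order equation.

Let $D$ be the time derivative along solutions and put
$E=\partial_t+r^{-2}\partial_\varphi$. For any $f(t,\varphi,r)$,
\begin{equation}
Df=Ef+\dot rf_r\,,\qquad
D^2f=E^2f+2\dot r\,(Ef_r-r^{-3}f_\varphi)+\dot r^2f_{rr}+Af_r\,.
\end{equation}
The vector field $U=T\partial_t+S\partial_\varphi+R\partial_r$ is a
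symmetry if and only if \cite{olver}
\begin{equation}
\label{inv}
DS-r^{-2}DT=-2r^{-3}R\,,\qquad D^2R-\dot r\,D^2T-2A\,DT=UA\,.
\end{equation}
Separation of the powers of $\dot r$ yields the determining equations
of \cite{hg} in the form
\begin{gather}
\label{d1}
T_{rr}=0\,,\qquad r^2S_r=T_r\,,\qquad 2R=r\,ET-r^3ES\,,\\
\label{d2}
R_{rr}-2ET_r+2r^{-3}T_\varphi=0\,,\\
\label{d3}
2ER_r-2r^{-3}R_\varphi-E^2T=3AT_r\,,\\
\label{d4}
E^2R+(R_r-2ET)A=UA\,.
\end{gather}
By (\ref{d1}), there are functions $a$, $b$, $w$ of $(t,\varphi)$ with
$T=a+rw$, $S=b-w/r$ and
\[
R=-\tfrac12b_tr^3+w_tr^2+\tfrac12(a_t-b_\varphi)r+w_\varphi
+\tfrac12a_\varphi r^{-1}\,.
\]
Equation (\ref{d2}) now reads $-3b_tr+3a_\varphi r^{-3}=0$. Hence
$a=a(t)$, $b=b(\varphi)$ and
\begin{equation}
\label{gen}
U=(a+rw)\,\partial_t+\Big(b-\frac wr\Big)\partial_\varphi
+\Big(\frac{\dot a-b'}{2}\,r+r^2w_t+w_\varphi\Big)\partial_r\,.
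\end{equation}
In (\ref{d3}) the terms containing $a$, $b$ and $w_{t\varphi}$ cancel,
leaving
\begin{equation}
\label{weq}
Aw=r\,w_{tt}-r^{-3}w_{\varphi\varphi}\,.
\end{equation}
Finally, (\ref{d4}) becomes
\begin{equation}
\label{last}
{\cal D}(a,b)+rwA_t-\frac wr A_\varphi+(r^2w_t+w_\varphi)A_r
+\frac{2w_\varphi}{r}A-r^2E^3w=0\,,
\end{equation}
where
\begin{equation}
\label{calD}
{\cal D}(a,b)=aA_t+bA_\varphi+\frac{\dot a-b'}{2}\,rA_r
+\frac{3\dot a+b'}{2}\,A-\frac{\dddot a}{2}\,r+\frac{b'''}{2r^3}\,.
\end{equation}
The symmetries are exactly the fields (\ref{gen}) satisfying
(\ref{weq}-\ref{last}). The assumption of \cite{hg} is $w=0$.

\section{Exact Solutions}

\subsection{The $w\neq0$ Case}
Suppose that $w$ is not identically zero. Choose two radii
$r_1\neq r_2$ and define smooth functions $P(t,\varphi)$ and
$H(t,\varphi)$ by requiring $A=-Pr+H/r^3$ at $r_1$ and $r_2$. At these
radii, (\ref{weq}) gives
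\begin{equation}
\label{wlin}
w_{tt}+Pw=0\,,\qquad w_{\varphi\varphi}+Hw=0\,.
\end{equation}
It then gives $(A+Pr-H/r^3)\,w=0$ for all $r$. If $w$ vanished on a
small rectangle, the first equation (\ref{wlin}) would make it vanish
on a strip, and the second would make it vanish everywhere. Thus
$w\neq0$ on a dense set, and $A=-Pr+H/r^3$ identically.

We insert this $A$ in (\ref{last}) and use (\ref{wlin}) to eliminate
the third derivatives of $w$. The result is
\begin{equation}
{\cal D}(a,b)+4w\,(P_\varphi+r^{-2}H_t)=0\,.
\end{equation}
Since ${\cal D}(a,b)$ contains only the powers $r$ and $r^{-3}$, we get
$P_\varphi=H_t=0$, so the system is standard. The condition
${\cal D}(a,b)=0$ then splits into
\begin{equation}
\label{ab}
\dddot a+4P\dot a+2\dot Pa=0\,,\qquad b'''+4Hb'+2H'b=0\,,
\end{equation}
two equations which appear, in other variables, in \cite{hg}.
Conversely, for a standard system the same calculation shows that
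(\ref{weq}-\ref{last}) are equivalent to (\ref{wlin}) and (\ref{ab}).

Let $\psi_1,\psi_2$ and $\chi_1,\chi_2$ be solutions, with unit
Wronskians, of
\begin{equation}
\label{osc}
\ddot\psi+P(t)\psi=0\,,\qquad \chi''+H(\varphi)\chi=0\,.
\end{equation}
The general solution of (\ref{wlin}) and (\ref{ab}) is
\begin{equation}
\label{ten}
a=\sum_{i\leq j}a_{ij}\psi_i\psi_j\,,\qquad
b=\sum_{i\leq j}b_{ij}\chi_i\chi_j\,,\qquad
w=\sum_{i,j}w_{ij}\psi_i\chi_j\,,
\end{equation}
with $3+3+4$ arbitrary constants.

In summary, {\it a symmetry with $\partial T/\partial r\not\equiv0$
exists if and only if the system is standard. Every standard system
has exactly ten independent symmetries, given by (\ref{gen}) and
(\ref{ten}).}

\subsection{Equivalence Transformations}
To classify the other systems we need the point transformations
between systems of the form (\ref{sys}). Two kinds are verified by
substitution. The first is
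\begin{gather}
\label{eq1}
\bar t=\tau(t)\,,\qquad\bar\varphi=\phi(\varphi)\,,\qquad
\bar r=(\dot\tau/\phi')^{1/2}\,r\,,\qquad \dot\tau\phi'>0\,,\\
\label{eq1A}
\dot\tau\phi'\,\bar r\bar A=rA+\tfrac12\{\tau,t\}\,r^2
-\tfrac12\{\phi,\varphi\}\,r^{-2}\,.
\end{gather}
The second is Binet's exchange of time and angle, which also underlies
the linearization in \cite{athorne},
\begin{equation}
\label{eq2}
\bar t=\varphi\,,\qquad\bar\varphi=t\,,\qquad\bar r=1/r\,,\qquad
\bar A=-r^2A\,.
\end{equation}

To see that nonstandard systems admit no others, we linearize
(\ref{sys}) about a solution and put $\xi=r^2\delta\varphi$. The
angular equation gives $\delta r=\dot r\xi-\frac12r\dot\xi$, and the
radial one becomes
\begin{equation}
\label{var}
\dddot\xi=p\,\dot\xi+q\,\xi\,,\qquad p=A_r+3A/r\,,\qquad q=2A_t/r\,.
\end{equation}
Laguerre's theorem \cite{wilczynski} states that if two equations of
the form $\dddot\xi=p\dot\xi+q\xi$ are related by a change of $t$ and a
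time-dependent rescaling of $\xi$, then $(q-\frac12\dot p)\,dt^3$ is
the same for both. Now $\xi$ is the value of the form
$r^2d\varphi-dt$ on the displacement between neighbouring solutions.
The tangents to solutions span the kernel of this form, so a point
transformation between two systems (\ref{sys}) multiplies it by a
nonzero function. Therefore
\begin{equation}
\label{theta}
\Theta=q-\tfrac12Ep-\tfrac12p_r\,\dot r
\qquad\mbox{obeys}\qquad \Theta=(D\bar t)^3\,\bar\Theta\,.
\end{equation}
This is the W\"unschmann invariant \cite{godlinski} in the present
variables. It was applied to unparametrized central force orbits in
\cite{bor}.

The condition $p_r=0$ means that
$A=-P(t,\varphi)r+H(t,\varphi)/r^3$, and then
$\Theta=2P_\varphi/r^2+2H_t/r^4$. Hence $\Theta\equiv0$ characterizes
the standard systems. We call $(t,\varphi,r)$ a {\it nonstandard
point} if $\Theta$ is a nonzero polynomial in $\dot r$ there. These
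points form an open set.

Near such a point, write
$\bar\Theta=\bar\Theta_0+\bar\Theta_1\,d\bar r/d\bar t$. Then
$\Theta=(D\bar t)^2(\bar\Theta_0D\bar t+\bar\Theta_1D\bar r)$. The left
side has degree at most one in $\dot r$, which forces $\bar t_r=0$.
The angular equation $D\bar t=\bar r^2D\bar\varphi$ now gives
$\bar\varphi_r=0$ and
\[
\bar r^2=M/N\,,\qquad M=r^2\bar t_t+\bar t_\varphi\,,\qquad
N=r^2\bar\varphi_t+\bar\varphi_\varphi\,.
\]
Thus $\bar r\bar r_r=rJ/N^2$, where
$J=\bar t_t\bar\varphi_\varphi-\bar t_\varphi\bar\varphi_t\neq0$. The
radial equation is
$\bar A(D\bar t)^3=D^2\bar r\,D\bar t-D\bar r\,D^2\bar t$. Its
$\dot r^2$ term says that $\bar r_r=C(t,\varphi)\,E\bar t=CM/r^2$.
Comparing the two expressions for $\bar r_r$, we find
$C^2(MN)^3=J^2r^6$. So $MN/r^2$ does not depend on $r$, that is,
$\bar t_t\bar\varphi_t=\bar t_\varphi\bar\varphi_\varphi=0$. As
$J\neq0$, either $\bar t_\varphi=\bar\varphi_t=0$ or
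$\bar t_t=\bar\varphi_\varphi=0$.

In summary, {\it near a nonstandard point, every point transformation
onto another reduced Ermakov system is of the form (\ref{eq1}),
possibly followed by (\ref{eq2}).}

\subsection{The $w=0$ Case}
Let $\mathfrak g$ be the symmetry algebra of a nonstandard system. By
Section 3.1, it consists of the pairs $(a,b)$ with ${\cal D}(a,b)=0$,
the bracket being that of the fields
$a(t)\partial_t+b(\varphi)\partial_\varphi$. Evaluating
${\cal D}(a,b)=0$ at two radii expresses $\dddot a$ and $b'''$ linearly
in terms of $a,\dot a,b,b'$. If $a,\dot a,\ddot a,b,b',b''$ vanish at
$(t_0,\varphi_0)$, these equations, taken along the lines
$\varphi=\varphi_0$ and $t=t_0$, give $a\equiv b\equiv0$. Hence
$\mathfrak g$ is finite-dimensional and restricts faithfully to any
open set. We restrict it to a neighbourhood of a generic nonstandard
point, where generic means outside a closed nowhere dense set.

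We use Lie's theorem on the line \cite{olver}. Near a point where its
elements do not all vanish, a finite-dimensional algebra of vector
fields in one variable is spanned, in a suitable coordinate $x$, by the
first one, two or three of $\partial_x$, $x\partial_x$,
$x^2\partial_x$.

Let $\mathfrak p_1$ and $\mathfrak p_2$ be the algebras formed by the
components $a\partial_t$ and $b\partial_\varphi$ of the elements of
$\mathfrak g$. The elements $(a,0)$ of $\mathfrak g$ form an ideal
$\mathfrak n_1$ of $\mathfrak p_1$, and the elements $(0,b)$ form an
ideal $\mathfrak n_2$ of $\mathfrak p_2$. Both quotients
$\mathfrak p_i/\mathfrak n_i$ are isomorphic to
$\mathfrak g/(\mathfrak n_1\oplus\mathfrak n_2)$. If $d$ is their
dimension and $d_i=\dim\mathfrak n_i$, then
\begin{equation}
\dim\mathfrak g=d_1+d_2+d\,.
\end{equation}

Suppose that $d_1\geq2$. After a transformation (\ref{eq1}), $(1,0)$
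and $(t,0)$ are symmetries. They impose $A_t=0$ and $rA_r+3A=0$, so
that $\Theta=0$, a contradiction. Thus $d_1\leq1$ and, by (\ref{eq2}),
$d_2\leq1$. If $d_i=1$, then $\mathfrak p_i$ is not the simple algebra
$sl(2,R)$, so $\dim\mathfrak p_i\leq2$ and $d\leq1$. If $d_1=d_2=0$,
then $d\leq3$. In all cases $\dim\mathfrak g\leq3$.

Using (\ref{eq2}) to arrange $d_1\geq d_2$, we are left with seven
nonzero triples. They lead to the following table, where $f$ is an
arbitrary function and $\epsilon=\pm1$.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{clll}
\hline
 & $(d_1,d_2,d)$ & Generators $(a,b)$ & $A$\\
\hline
1 & $(1,0,0)$ & $(1,0)$ & $f(r,\varphi)$\\
2 & $(0,0,1)$ & $(1,\epsilon)$ & $f(r,\varphi-\epsilon t)$\\
3 & $(1,1,0)$ & $(1,0),\ (0,1)$ & $f(r)$\\
4 & $(1,0,1)$ & $(1,0),\ (2t,1)$ & $r^{-3}f(re^{-\varphi})$\\
5 & $(0,0,2)$ & $(1,\epsilon),\ (t,\varphi)$ &
$f(r)\,(\varphi-\epsilon t)^{-2}$\\
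6 & $(1,1,1)$ & $(1,0),\ (0,1),\ ((k-1)t,(k+3)\varphi)$ &
$\pm r^k$, \ $k\neq1,-3$\\
7 & $(0,0,3)$ & $(1,\epsilon),\ (t,\varphi),\ (t^2,\epsilon\varphi^2)$ &
$c\,r^{-1}(\varphi-\epsilon t)^{-2}$, \ $c\neq0$\\
\hline
\end{tabular}
\end{center}

The generators are obtained as follows. In rows 1 and 3 we straighten
the fields. In rows 4 and 6 we also use that $\partial_x$ spans the
only one-dimensional ideal of $\langle\partial_x,x\partial_x\rangle$.
The third generator of row 6 is then $(a_1t,b_1\varphi)$ with
$a_1b_1\neq0$. In rows 2, 5 and 7 both projections are isomorphisms.
We take a basis of $\mathfrak g$ with the commutation relations of
Lie's basis and straighten both components of its first element. The
brackets fix the other elements, after translations of $t$ and
$\varphi$. If the new coordinates have $\dot\tau\phi'<0$, we reverse
$\tau$. This produces the sign $\epsilon$ and does not affect the other
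rows.

The last column is the general solution of ${\cal D}(a,b)=0$. In row 4
the second generator imposes $A_\varphi+rA_r+3A=0$, and in row 5 it
imposes $tA_t+\varphi A_\varphi+2A=0$. In row 6 we have $A=f(r)$ and
$(a_1-b_1)rf_r+(3a_1+b_1)f=0$. Here $a_1=b_1$ would give $A=0$, so $f$
is a power, whose coefficient is scaled to $\pm1$. In row 7 the third
generator adds $(t-\epsilon\varphi)(rA_r+A)=0$ to row 5.

The algebras in rows 6 and 7 are the full symmetry algebras, by the
bound just proved. A nonstandard system in rows 3, 4 or 5 has a third
symmetry exactly when, respectively,
\begin{equation}
\label{ext}
f=c\,r^k\,,\qquad
f(u)=c\,u^m-\frac{m^2}{(m-4)^2}\quad(m\neq0,4)\,,\qquad f=c/r\,.
\end{equation}
Indeed, an extension of row 3 or 4 has $d_1=1$, so its triple is
$(1,1,1)$. For row 3 this gives row 6 in the same coordinates. For row
4, the ideal $\mathfrak n_2$ is normalized by $(2t,1)$ and so is spanned
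by some $(0,e^{-\nu\varphi})$. This imposes
$(\nu-2)uf_u=4\nu f+\nu^3$, whose nonconstant solutions are those in
(\ref{ext}), with $m=4\nu/(\nu-2)$. For row 5, the triple $(1,1,1)$
would make $\partial_t$ a symmetry and give $A=0$, while $(0,0,3)$
gives row 7 in the same coordinates.

In summary, {\it a nonstandard system has at most three independent
symmetries. If it has any, then near a generic nonstandard point the
system and its algebra are equivalent to exactly one row of the table.}
The row is unique because, by Section 3.2, an equivalence can at most
interchange $d_1$ and $d_2$.

\section{Connection with the $Sp(4,R)$ Group}
For a standard system, take $\tau=\psi_2/\psi_1$ and
$\phi=\chi_2/\chi_1$ in (\ref{eq1}). Since $\{\tau,t\}=2P$ and
$\{\phi,\varphi\}=2H$, equation (\ref{eq1A}) gives $\bar A=0$. All
standard systems are therefore locally equivalent to one another, and
correspond to the Kummer-Schwarz equation $\{\bar\varphi,\bar t\}=0$.

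To identify the algebra directly, consider the contact form
$\alpha=r\,d\varphi-dt/r$ and the functions
\begin{equation}
z=(r^{1/2}\chi_1,\ r^{1/2}\chi_2,\ r^{-1/2}\psi_1,\ r^{-1/2}\psi_2)\,.
\end{equation}
The Wronskian conditions give
\begin{equation}
\label{liou}
\alpha=z_1dz_2-z_2dz_1-z_3dz_4+z_4dz_3\,.
\end{equation}
Because $\alpha\wedge d\alpha\neq0$, the $z_i$ are homogeneous
coordinates for a local diffeomorphism into projective three-space,
with its usual contact structure. Every symmetry preserves
$\ker\alpha$, and a field with this property is determined by the
function $\alpha(U)$ \cite{arnold}. From (\ref{gen}),
\begin{equation}
\alpha(U)=rb-2w-a/r\,,
\end{equation}
which by (\ref{ten}) is an arbitrary quadratic form in $z$. The linear
vector fields on $R^4$ preserving the right side of (\ref{liou})
constitute $sp(4,R)$. They project to contact fields, on which $\alpha$
takes precisely these quadratic values. Hence the symmetry algebra is
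$sp(4,R)$, and (a) is proved. The $sl(2,R)$ of \cite{hg} is the
subalgebra $b=w=0$.

We can also decide which generators survive globally. Suppose that the
angular motion $\theta''=G(\theta)$ at the given $I$ is a rotation or
an oscillation of least period $\Lambda$ in $\varphi$. Then $\varphi$,
modulo $\Lambda$, is a coordinate on the closed curve described by
$(\theta,r^2\dot\theta)$, turning points included. The equation for
$\chi$ is a Hill equation, with a monodromy matrix
${\cal M}\in SL(2,R)$.

The generator (\ref{gen}) is single-valued on this part of the level
surface if and only if $b$ and $w$ have period $\Lambda$. The periodic
$w$ form a space of dimension $2\dim\ker({\cal M}-1)$. The periodic $b$
are the quadratic forms fixed by ${\cal M}$, which form a space of
dimension three if ${\cal M}=\pm1$ and one otherwise. Adding the three
choices of $a$, we conclude that {\it the number of single-valued
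symmetries is ten if ${\cal M}=1$. It is six if ${\cal M}=-1$, or if
${\rm tr}\,{\cal M}=2$ and ${\cal M}\neq1$. In all other cases it is
four.}

\section{An Illustrative Example}
Consider Ermakov's original pair
\begin{equation}
\label{pair}
\ddot x+\Omega^2(t)\,x=L^2/x^3\,,\qquad \ddot y+\Omega^2(t)\,y=0\,.
\end{equation}
Here $B^2=2I-L^2/\cos^2\theta$ and $H=2I$, with $2I>L^2$. For a
suitable origin of $\varphi$,
\begin{equation}
\sin\theta=(1-L^2/2I)^{1/2}\sin(\sqrt{2I}\,\varphi)\,.
\end{equation}
Thus $\sin\theta$ and $B\cos\theta$ are independent solutions of the
equation for $\chi$. It follows that ${\cal M}=1$, and all ten
symmetries are single-valued. For instance, $w=\psi(t)\sin\theta$
gives
\begin{equation}
\label{new}
U=\psi y\,\partial_t+\dot\psi y\,(x\partial_x+y\partial_y)
+\psi B(\theta)\,\partial_x\,,
\end{equation}
which shifts time by an amount depending on position.

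This generator can be checked independently. On a solution,
$B=x\dot y-y\dot x$. With $h=\psi y$, the variations produced by
(\ref{new}) at fixed time are
\[
\delta x=\dot hx-2h\dot x\,,\qquad\delta y=\dot hy-2h\dot y\,.
\]
Along each solution, $h$ is a product of two solutions of the linear
oscillator. So these are the variations of an $SL(2,R)$ generator whose
parameters depend on the solution, and they preserve both
(\ref{pair}) and the value of $I$.

\section{Application to the Generalized Paul Trap}
We first treat reduced systems of Kepler-Ermakov type \cite{kepler},
\begin{equation}
\label{ke}
A=-P(t)\,r+\frac{\sigma(\varphi)}{r^2}+\frac{H(\varphi)}{r^3}\,,
\end{equation}
with $\sigma$ nowhere zero. They are nonstandard, so $w=0$. Put
\begin{equation}
\eta=|\sigma|^{-1/3}\,,\qquad s=\int\frac{d\varphi}{\eta^2}\,,\qquad
\bar H=\eta^3(\eta''+H\eta)\,.
\end{equation}
The transformation (\ref{eq1}) with $\tau=t$ and $\phi=s$ keeps $P$,
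and replaces $\sigma$ by $\pm1$ and $H$ by $\bar H$. In the new
variables, the inverse square term of ${\cal D}(a,b)=0$ is
$\dot a+3\,db/ds=0$. Hence $a=a_0+3\kappa t$ and $b=b_0-\kappa s$ for
constants $a_0,b_0,\kappa$. The other two terms give
\begin{equation}
a\dot P+6\kappa P=0\,,\qquad b\,\frac{d\bar H}{ds}-2\kappa\bar H=0\,.
\end{equation}
Separating $\kappa=0$ from $\kappa\neq0$, we find that {\it the number
of independent symmetries of (\ref{ke}) equals the number of the
following conditions which hold:}
\begin{itemize}
\item[(i)] $P$ is constant;
\item[(ii)] $\bar H$ is constant;
\item[(iii)] $P=P_0/(t-t_0)^2$ and $\bar H=H_0/(s-s_0)^2$, where the
constants $P_0$ and $H_0$ may be zero.
\end{itemize}

The generalized Paul trap of \cite{hg} is obtained from (\ref{pair}) on
replacing $\Omega^2$ by $\Omega^2-\varsigma/r^3$, where $\varsigma$
depends on $\theta$ and $r^2\dot\theta$. It reduces to (\ref{ke}) with
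$P=\Omega^2$, $H=2I$ and $\sigma$ equal to $\varsigma$ on the level
surface. Condition (ii) says that $\eta^2$ solves the second equation
(\ref{ab}). By Section 5, this means
\begin{equation}
\label{trap}
\sigma=\pm\,(c_0+c_1\sin^2\theta+c_2B\sin\theta\cos\theta)^{-3/2}\,.
\end{equation}

Haas and Goedert remarked that the couplings they had found depend on
$I$, and so do not define Kepler-Ermakov systems in the non reduced
space. Setting $c_2=0$ in (\ref{trap}) gives couplings which depend on
$\theta$ alone and admit a symmetry at every level, for arbitrary
$\Omega(t)$. In particular, $\varsigma=c/\sin^3\theta$ has $\bar H=0$.
This trap has two symmetries when $\Omega$ is a nonzero constant or a
nonzero multiple of $1/(t-t_0)$, and three when $\Omega=0$.

\section{Extension to Higher Dimensions}
Let $n\geq3$ and write ${\bf x}=r{\bf e}\in R^n$, with ${\bf e}$ in a
connected open subset of the unit sphere. Denote the round metric by
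$\gamma$, and its gradient and covariant derivative by $\nabla$. The
Ermakov system
\begin{equation}
\ddot{\bf x}+\omega^2{\bf x}=r^{-3}\big(F({\bf e})\,{\bf e}
-\nabla V({\bf e})\big)
\end{equation}
has the invariant $I=\frac12r^4|\dot{\bf e}|^2+V$. We fix $I$, assume
$B=\sqrt{2(I-V)}>0$, and let a prime stand for $r^2d/dt$. For
$\omega=\omega({\bf x},t)$, the reduced system is
\begin{equation}
\label{redn}
\ddot r=A(r,{\bf e},t)\,,\qquad |{\bf e}'|=B\,,\qquad
\nabla_{{\bf e}'}{\bf e}'=B\nabla B\,,
\end{equation}
with $A=-\omega^2r+(F+B^2)/r^3$. It is called standard if
$A=-P(t)r+H({\bf e})/r^3$. By Jacobi's principle \cite{arnold}, given
the second equation, the third says that the path of ${\bf e}$ is a
geodesic of $g=B^2\gamma$.

Let $U=T\partial_t+Y+R\partial_r$ be a symmetry, with $Y$ tangent to
the sphere. The tangent lines of the solutions through a point are
dense in the null cone of the indefinite form
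$Q=dt^2-r^4B^{-2}\gamma$. Therefore the Lie derivative ${\cal L}_UQ$ is
proportional to $Q$. Its components containing $dr$ give $T_r=0$ and
$Y_r=0$. Its mixed components in time and angle give
$\nabla T=r^4B^{-2}Y_t$ for all $r$, so both sides vanish. Thus
$T=a(t)$ and $Y=Y({\bf e})$. The remaining components give
\begin{equation}
\label{conf}
{\cal L}_Y\gamma=2\mu\gamma\,,\qquad R=\tfrac12(\dot a-\lambda)\,r\,,
\qquad\lambda=\mu-YB/B\,,
\end{equation}
for some function $\mu({\bf e})$. In particular, there is no analogue
of $w$.

By (\ref{conf}), ${\cal L}_Yg=2cg$ with $c=\mu+YB/B$. The angular
equations are preserved exactly when $Y$ also preserves the
unparametrized geodesics of $g$. By Weyl's argument \cite{weyl}, this
holds if and only if $c$ is constant. Indeed, the Lie derivative of the
connection of $g$, evaluated twice on a vector $v$, is
$2\,dc(v)\,v-g(v,v)\,{\rm grad}_g\,c$. As $n-1\geq2$, this is parallel
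to $v$ for all $v$ only if $dc=0$. So $Y$ is a homothety of $g$, and
\begin{equation}
\label{hom}
YB=(c-\mu)B\,,\qquad\lambda=2\mu-c\,.
\end{equation}

There remains the radial condition in (\ref{inv}). Since
$D^2(\lambda r)=\lambda A+\lambda''/r^3$, it reads
\begin{equation}
\label{radn}
UA+\frac{3\dot a+\lambda}{2}\,A=\frac{\dddot a}{2}\,r-\frac{\mu''}{r^3}\,,
\qquad
\mu''=({\rm Hess}\,\mu)({\bf e}',{\bf e}')+B\,\nabla B\cdot\nabla\mu\,.
\end{equation}
Only the Hessian term depends on the direction of ${\bf e}'$, so
${\rm Hess}\,\mu$ is proportional to $\gamma$. Moreover, the variation
$2\mu\gamma$ of the metric changes its scalar curvature by
$-2(n-2)[\Delta\mu+(n-1)\mu]$. This must vanish, being the derivative
of a constant along $Y$. Hence ${\rm Hess}\,\mu=-\mu\gamma$. The vector
$\nabla\mu+\mu{\bf e}$ is then constant, so $\mu$ is linear in
${\bf e}$, and $Y+\nabla\mu$ is a rotation. In other words, $Y$ belongs
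to the M\"obius algebra $so(n,1)$. This includes $n=3$, where the local
conformal algebra is infinite-dimensional.

To simplify (\ref{radn}), set $H_*=\frac12(B^2+|\nabla B|^2)$. From
(\ref{conf}-\ref{hom}),
\[
Y|\nabla B|^2=-2\lambda|\nabla B|^2-2B\,\nabla B\cdot\nabla\mu\,,
\qquad
YH_*+2\lambda H_*=\mu B^2-B\,\nabla B\cdot\nabla\mu=-\mu''\,.
\]
We now write
\begin{equation}
A=\frac{H_*}{r^3}+B\,{\cal A}(\varrho,{\bf e},t)\,,\qquad\varrho=r/B\,.
\end{equation}
Then $U\varrho=\frac12(\dot a-c)\varrho$, and (\ref{radn}) takes the
same shape as (\ref{calD}),
\begin{equation}
\label{detn}
a{\cal A}_t+Y{\cal A}+\frac{\dot a-c}{2}\,\varrho{\cal A}_\varrho
+\frac{3\dot a+c}{2}\,{\cal A}=\frac{\dddot a}{2}\,\varrho\,.
\end{equation}
Thus {\it the symmetries of (\ref{redn}) are exactly the pairs $(a,Y)$
for which $Y\in so(n,1)$, ${\cal L}_Yg=2cg$ with $c$ constant, and
(\ref{detn}) holds.}

For a standard system, ${\cal A}=-P\varrho+K/\varrho^3$ with
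$K=(H-H_*)/B^4$. Equation (\ref{detn}) splits into the first equation
(\ref{ab}) and $YK+2cK=0$. The algebra is therefore the direct sum of
$sl(2,R)$ and a subalgebra of $so(n,1)$.

The second summand need not consist of rotations. The potential
$-\ell^2/2x_n^2$ at $I=0$ has $B=\ell/e_n$, $H=0$ and constant $K$.
Here $g$ is hyperbolic, and the summand is $so(n-1,1)$. For $\omega=0$
this can be seen directly: $r,x_1,\dots,x_{n-1}$ are all linear in $t$,
and the Lorentz group acts on them.

We turn to the bounds. The homotheties of a metric in dimension $n-1$
form an algebra of dimension at most $n(n-1)/2+1$, since those with
$c=0$ are Killing fields. The symmetries with $Y=0$ obey a linear
third-order equation for $a$, so at most three are independent. If two
are, we argue as in Section 3.3. Away from isolated times, a change
$\bar t=\tau(t)$, $\bar r=\dot\tau^{1/2}r$ makes $a=1$ and $a=t$
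symmetries, and so the system is locally standard. By continuity it is
standard everywhere. This proves the two bounds in (c).

To attain them, take $B=1/(1-e_n)$. Then $g$ is the Euclidean metric
in stereographic coordinates. It has $n(n-1)/2+1$ independent
homotheties, all of M\"obius type, and $H_*=B^3$. The choices
${\cal A}=0$ and ${\cal A}=1$ give
\begin{equation}
A=\frac{B^3}{r^3}\qquad\mbox{and}\qquad A=\frac{B^3}{r^3}+B\,.
\end{equation}
For the first, (\ref{detn}) reduces to $\dddot a=0$, and there are
$n(n-1)/2+4$ symmetries. For the second, which is nonstandard, it gives
$a=a_0-ct/3$, and there are $n(n-1)/2+2$. This completes the proof of
(c).

The bound $n(n-1)/2+4$ remains valid when $\omega$ depends arbitrarily
on the velocities. The derivation of (\ref{conf}-\ref{hom}) made no use
of $A$, and for $Y=0$ the radial condition is still a linear
third-order equation for $a$.

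\section{Conclusion}
We have solved in full the symmetry problem posed in \cite{hg}. A
planar reduced Ermakov system has the algebra $sp(4,R)$ when it is
standard, and at most three symmetries otherwise. The familiar
$SL(2,R)$ is thus only a subgroup of the symmetry group of each
traditional system at fixed invariant.

The enlargement to $sp(4,R)$ is peculiar to the plane. The sharp bound
$n(n-1)/2+2$ for nonstandard systems holds for every $n\geq2$, whereas
the bound for standard systems, which would give five at $n=2$, is
replaced there by ten.

Our normal forms are local, and for $n\geq3$ we have not listed normal
forms for the intermediate algebras. In the plane, a frequency
depending on $\dot r$ turns the reduced system into an arbitrary scalar
third-order equation, so that case coincides with the contact
classification problem studied in \cite{wafo, godlinski}.

\begin{thebibliography}{99}
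\bibitem{ermakov} Ermakov V. P. 1880 {\it Univ. Izv. Kiev} {\bf 20} 1.
\bibitem{lewis} Lewis H. R. 1967 {\it Phys. Rev. Lett.} {\bf 18} 510.
\bibitem{ray} Ray J. R. and Reid J. L. 1979 {\it Phys. Lett. A} {\bf 71} 317.
\bibitem{bec} Haas F. 2002 {\it Phys. Rev. A} {\bf 65} 033603.
\bibitem{hawkins} Hawkins R. M. and Lidsey J. E. 2002 {\it Phys. Rev. D} {\bf 66} 023523.
\bibitem{hakobyan} Hakobyan T., Krivonos S., Lechtenfeld O. and Nersessian A. 2009 arXiv:0908.3290.
\bibitem{leach} Leach P. G. L. 1991 {\it Phys. Lett. A} {\bf 158} 102.
\bibitem{govinder} Govinder K. S. and Leach P. G. L. 1994 {\it Phys. Lett. A} {\bf 186} 391.
\bibitem{hg} Haas F. and Goedert J. 2004 {\it Lie Point Symmetries for Reduced Ermakov Systems}, arXiv:nlin/0404031.
\bibitem{toy} Leach P. G. L., Karasu (Kalkanl\i) A., Nucci M. C. and Andriopoulos K. 2005 {\it SIGMA} {\bf 1} 018.
\bibitem{arunaye} Arunaye F. I. 2009 arXiv:0904.2605.
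\bibitem{pll} Paliathanasis A., Leon G. and Leach P. G. L. 2022 arXiv:2205.14577.
\bibitem{wafo} Wafo Soh C., Mahomed F. M. and Qu C. 2002 {\it Nonlinear Dyn.} {\bf 28} 213.
\bibitem{godlinski} Godli\'nski M. 2008 {\it Geometry of Third-Order Ordinary Differential Equations and Its Applications in General Relativity}, arXiv:0810.2234.
\bibitem{abraham} Abraham-Shrauner B., Leach P. G. L., Govinder K. S. and Ratcliff G. 1995 {\it J. Phys. A: Math. Gen.} {\bf 28} 6707.
\bibitem{abuloha} Abuloha O. A., Aloqeili M., Al-Dweik A. Y., Mahomed F. M. and Mustafa M. T. arXiv:1902.05449.
\bibitem{olver} Olver P. J. 1995 {\it Equivalence, Invariants, and Symmetry} (Cambridge University Press: Cambridge).
\bibitem{athorne} Athorne C., Rogers C., Ramgulam U. and Osbaldestin A. 1990 {\it Phys. Lett. A} {\bf 143} 207.
\bibitem{wilczynski} Wilczynski E. J. 1906 {\it Projective Differential Geometry of Curves and Ruled Surfaces} (Teubner: Leipzig).
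\bibitem{bor} Bor G. and Jackman C. 2021 arXiv:2106.02823.
\bibitem{arnold} Arnold V. I. 1989 {\it Mathematical Methods of Classical Mechanics}, 2nd ed. (Springer-Verlag: New York).
\bibitem{kepler} Athorne C. 1991 {\it J. Phys. A: Math. Gen.} {\bf 24} L1385.
\bibitem{weyl} Weyl H. 1921 {\it Nachr. Ges. Wiss. G\"ottingen, Math.-Phys. Kl.} 99.
\end{thebibliography}
\end{document}
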